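\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\s}{\mathfrak s}
\renewcommand{\t}{\mathfrak t}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Tr}{Tr}

\title[Integral differentials of hyperelliptic curves]{Integral Differentials of Hyperelliptic Curves\\ in Every Residue Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula for a basis of integral differentials of an arbitrary hyperelliptic curve of genus $g\geq1$ over a complete discretely valued field. There is no condition on the reduction of the curve, on the characteristic, or on the residue field. The formula involves a canonical set of at most $g+1$ weighted discoids. When the residue field is perfect, the same data determine the N\'eron volume form of the Jacobian.
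\end{abstract}

\maketitle

\section{Introduction}
This paper describes the lattice $H^0(\cC,\omega_{\cC/O_K})$ of integral differentials of every hyperelliptic curve $C$ over a complete discretely valued field $K$. Here $\cC$ is any regular model of $C$, but the description does not require one to be computed.

\subsection{Overview}
The main theorem of Muselli's paper \cite{Mus1} determines (i) the minimal regular model with normal crossings of $C$, and (ii) a basis of integral differentials. It has three hypotheses: $\mathrm{char}(K)\neq2$, the cluster picture is almost rational over $K^{nr}$, and, in residue characteristic $2$, the curve is $y$-regular over $K^{nr}$. Regular models have since been described for all hyperelliptic curves in residue characteristic different from $2$ \cite{Mus2,OS}. For (ii) we know of no general formula, even in that case. We remove all three hypotheses from (ii).

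\medskip
\emph{Every hyperelliptic curve of genus $g\geq 1$ over a complete discretely valued field has an adjoint cluster picture, made of at most $g+1$ weighted discoids, which gives a basis of integral differentials by a closed formula.}
\medskip

The formula also dispenses with the inductive choice of clusters made in \cite{Kun,Mus1}. In residue characteristic different from $2$ the picture is obtained by counting branch points in discoids. In residue characteristic $2$ it is obtained by a finite sequence of Newton polygon computations. We make no claim about the special fibre of $\cC$.

\subsection{Main results}
Let $K$ have normalised valuation $v$, ring of integers $O_K$, uniformiser $\pi$ and residue field $k$ of characteristic $p\geq0$. We allow $\mathrm{char}(K)=2$ and $k$ imperfect. Extend $v$ to an algebraic closure $\bar K$. Let $C/K$ be a smooth projective geometrically connected curve of genus $g\geq1$ with a separable map of degree $2$ to $\mathbb P^1_K$. Fix a Weierstrass equation
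\[C:\ y^2+h(x)y=f(x),\qquad \deg h\leq g+1,\quad\deg f\leq 2g+2,\]
and put $\omega_0=dx/(2y+h)$. The regular differentials of $C$ are the $P\omega_0$ with $P\in K[x]$ of degree $<g$. Let $h_\infty$ be the coefficient of $x^{g+1}$ in $h$, and $f_\infty$ that of $x^{2g+2}$ in $f$. We call the equation \emph{odd} if $H_\infty(Z)=Z^2+h_\infty Z-f_\infty$ is a square in $K[Z]$, and \emph{even} otherwise. When $h=0$ this is the parity of $\deg f$.

\begin{defn}
For $\alpha,\beta\in\bar K$ put $\langle\alpha,\beta\rangle=v(\phi_\alpha(\beta))/\deg\alpha$, where $\phi_\alpha$ is the minimal polynomial of $\alpha$ over $K$ and $\deg\alpha$ is its degree. A \emph{discoid} of \emph{radius} $\rho_D=\rho\in\Q$ is a set
\[D=D(\alpha,\rho)=\{\beta\in\bar K\mid\langle\alpha,\beta\rangle\geq\rho\}.\]
Its \emph{residue classes} are the sets $\{\beta\mid\langle\alpha',\beta\rangle>\rho\}$ with $\alpha'\in D$. For $P\in K[x]$ put $v_D(P)=\min_{\beta\in D}v(P(\beta))$. The family $(D(\alpha,\rho))_{\rho\in\Q}$ is the \emph{path to $\alpha$}. We write $D\wedge D'$ for the smallest discoid containing $D$ and $D'$.

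The \emph{degree} $d_S$ of a discoid or residue class $S$ is the least degree of an element of $S$. A \emph{centre} $\phi_S$ is the minimal polynomial of such an element.
\end{defn}

\begin{defn}\label{def:chain}
Let $1=d_1<\dots<d_l=d_D$ be the degrees of the discoids containing $D$; each divides the next. Let $D_i$ be the smallest discoid of degree $d_i$ containing $D$, with radius $\rho_i$ and centre $\phi_i$. Write an integer $j\geq0$ as $\sum a_id_i$, with $a_i\geq0$ and $a_i<d_{i+1}/d_i$ for $i<l$. Define
\[A_D=\rho_1+\sum_{i=2}^l d_i(\rho_i-\rho_{i-1}),\qquad \Phi_{D,j}=\prod_{i=1}^l\phi_i^{a_i},\qquad \nu_D(j)=\sum_{i=1}^l a_id_i\rho_i .\]
\end{defn}

For a disc centred at $a\in K$ these are $\rho_D$, $(x-a)^j$ and $j\rho_D$.

\begin{defn}\label{def:clusters}
Replacing $y$ by $y+q$ replaces $h$ and $f$ by $h_q=h+2q$ and $f_q=f-hq-q^2$. Put
\[\epsilon_q(D)=\min\{2v_D(h_q),v_D(f_q)\},\qquad \epsilon_D=\max_{q\in K[x]}\epsilon_q(D).\]
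Along every path, $\epsilon_D$ is a piecewise affine function of $\rho_D$ (Proposition \ref{prop:PL}). The \emph{size} $|D|$ is its left slope at $D$. The size $|U|$ of a residue class $U$ of $D$ is its right slope at $D$ on the path to an element of $U$. For $S=D$ or $U$, put
\[G(S)=d_S\Big\lfloor\frac{|S|}{2d_S}\Big\rfloor,\qquad\text{and let}\qquad \gamma_D=G(D)-\sum_U G(U),\]
where $U$ runs through the residue classes of $D$. An \emph{adjoint cluster} is a discoid $\s$ whose \emph{weight} $\gamma_\s$ is non-zero. Write $\Sigma$ for the set of adjoint clusters.
\end{defn}

If $p\neq2$ and $h=0$, then $\epsilon_D=v_D(f)$ and $|S|$ is the number of roots of $f$ in $S$ (Remark \ref{rem:odd}).

\begin{thm}[Adjoint cluster picture]\label{thm:picture}
The set $\Sigma$ is finite, the weight of $\s\in\Sigma$ is a positive multiple of $d_\s$, and
\begin{equation}\label{eq:count}
G(D)=\sum_{\s\in\Sigma,\ \s\subseteq D}\gamma_\s\qquad\text{for every discoid }D.
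\end{equation}
The sum of all weights is $g$ if the equation is odd, and $g+1$ if it is even.
\end{thm}

Let $I$ be the set of pairs $(\s,j)$ with $\s\in\Sigma$ and $0\leq j<\gamma_\s$. For such a pair define
\begin{equation}\label{eq:Pe}
P_{\s,j}=\Phi_{\s,j}\prod_{\t\not\supseteq\s}\phi_\t^{\gamma_\t/d_\t},\qquad
e_{\s,j}=\frac{\epsilon_\s}{2}-A_\s-\nu_\s(j)-\sum_{\t\not\supseteq\s}\gamma_\t\,\rho_{\s\wedge\t},
\end{equation}
where $\t$ runs through the adjoint clusters that do not contain $\s$. Call $(\s,j)$ a \emph{top pair} if $\s$ is maximal in $\Sigma$ and $j=\gamma_\s-1$. Let $*$ be a top pair for which $e_*$ is least.

\begin{thm}[Integral differentials]\label{thm:main}
Let $\cC/O_K$ be a regular model of $C$. If the equation is odd, then the differentials
\[\mu_i=\pi^{\fl{e_i}}P_i(x)\,\frac{dx}{2y+h},\qquad i\in I,\]
form an $O_K$-basis of $H^0(\cC,\omega_{\cC/O_K})$. If it is even, the same holds after omitting $i=*$ and replacing $P_i$ by $P_i-P_*$ for the other top pairs $i$.
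\end{thm}

Put $\omega=\omega_0\wedge x\omega_0\wedge\dots\wedge x^{g-1}\omega_0$. Let $\omega^\circ$ generate $\bigwedge^gH^0(\cC,\omega_{\cC/O_K})$, and let $\omega^{\mathrm N}$ generate the invariant $g$-forms on the N\'eron model of the Jacobian of $C$. The number $v(\omega^{\mathrm N}/\omega)$ is the local correction to the period in the Birch and Swinnerton-Dyer conjecture. In the even case put
\[\epsilon_\infty=\max_{c\in K}\min\{2v(h_\infty+2c),v(H_\infty(c))\}.\]
This equals $v(f_\infty)$ if $p\neq2$ and $h=0$.

\begin{thm}[Volume forms]\label{thm:volume}
Let
\[V=\sum_{i\in I}\fl{e_i}+\sum_{\{\s,\t\}}\gamma_\s\gamma_\t\,\rho_{\s\wedge\t},\]
where the second sum is over the unordered pairs of disjoint adjoint clusters.
\begin{enumerate}
\item $v(\omega^\circ/\omega)$ equals $V$ in the odd case and $V-\fl{e_*}$ in the even case.
\item The torsion submodule of $H^1(\cC,\cO_\cC)$ is zero in the odd case. In the even case it is cyclic of length $\fl{e_*}-\fl{\epsilon_\infty/2}$.
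\item If $k$ is perfect, then $v(\omega^{\mathrm N}/\omega)$ equals $V$ in the odd case and $V-\fl{\epsilon_\infty/2}$ in the even case.
\end{enumerate}
\end{thm}

\subsection{Example}
Let $\phi=x^2-p$, and consider the genus $3$ curve
\[C_p/\Q_p:\ y^2=p\,\phi^4+p^8x.\]
Its cluster picture is not almost rational over $\Q_p^{nr}$ for odd $p$, and it is not $y$-regular for $p=2$. For $\lambda>1$ let $\s_\lambda$ be the discoid $v(\phi)\geq\lambda$. It has degree $2$ and $A_{\s_\lambda}=\lambda-\frac12$. For $j=0,1,2,3$, the polynomials $\Phi_{\s_\lambda,j}$ are $1,x,\phi,x\phi$.

If $p$ is odd, the eight roots of $f$ lie in one residue class of $\s_{15/8}$, of degree $8$. So $\s_{15/8}$ has weight $4$. If $p=2$, take $q=x\phi^2$, which gives
\[y^2+2x\phi^2y=-\phi^5+2^8x.\]
On $\s_{17/10}$ this equation reduces to $Z^2+X^5-a$ with $a$ a unit. It admits no non-zero translation, since $\frac{17}4\notin\frac1{10}\Z$. By \S\ref{sec:clusters}, $\s_{17/10}$ has size $10$, which exceeds $\deg f$, and weight $4$. In both cases we have found the only adjoint cluster $\s$, and $\epsilon_\s=\frac{17}2$. Theorem \ref{thm:main} gives:
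\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
 & $e_{\s,0},\dots,e_{\s,3}$ & basis of integral differentials\\ \hline
$p$ odd & $\frac{23}8,\ \frac{19}8,\ 1,\ \frac12$ & $p^2\omega_0,\quad p^2x\,\omega_0,\quad p\,\phi\,\omega_0$\\ \hline
$p=2$ & $\frac{61}{20},\ \frac{51}{20},\ \frac{27}{20},\ \frac{17}{20}$ & $8\omega_0,\quad 4x\,\omega_0,\quad 2\phi\,\omega_0$\\ \hline
\end{tabular}
\end{center}

The two volume forms can differ. For $y^2=2\phi^2+2^8x$ over $\Q_2$, the choice $q=x\phi$ shows that $\Sigma=\{\s_{17/6}\}$, with exponents $\frac{23}{12}$ and $\frac{17}{12}$. Here $\epsilon_\infty=1$, so we may take $\omega^\circ=2\omega_0$ and $\omega^{\mathrm N}=4\omega_0$.

\subsection{Related works of other authors}
For semistable curves with $p\neq2$, a basis and the number $v(\omega^\circ/\omega)$ were found by Kausz \cite{Kau} under additional assumptions, and by Kunzweiler \cite{Kun} in terms of the cluster pictures of \cite{DDMM}. Dokchitser \cite{Dok} treats $\Delta_v$-regular curves. The closest results to Theorem \ref{thm:main} are \cite[Theorems 6.3 and 6.4]{Mus1}, where the clusters are discs with centre in an unramified extension. For $p\neq2$, adjoint clusters are among the MacLane clusters of \cite{Mus2}.

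Kunzweiler and Wewers \cite{KW} give an algorithm for the integral differentials of $y^n=f(x)$ when $p\nmid n$. Liu gives a desingularisation algorithm for double covers in all characteristics \cite{Liu25}. He also computes $\omega^{\mathrm N}$ for genus $2$ curves with several minimal Weierstrass models \cite{Liu26}.

Several of our tools come from elsewhere. The numbers $\epsilon_D$ and $|U|$ are versions, for arbitrary discoids, of Liu's multiplicities $\lambda$ and $\delta$ \cite{Liu96,Liu25}, and Lemmas \ref{lem:optimal} and \ref{lem:super} have counterparts in those papers. The underlying idea is Hironaka's preparation of vertices \cite{Hir}. After extending $K$, approximation by squares is used for semistable reduction in \cite{FY,GP}; see also the different function of \cite{CTT}. The valuation of differentials in \S\ref{sec:orders} is a shift of the weight function of Musta\c t\u a and Nicaise \cite{MN}, and orthogonal bases for its minimum are studied in \cite{KMW}. The quantities $\rho_D$ and $A_D$ are analogues of skewness and thinness \cite{FJ}. The $\Phi_{D,j}$ are Okutsu's polynomials, and the products \eqref{eq:Pe} resemble the multipliers used for integral bases of number fields \cite{GMN}.

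\subsection{Strategy and outline of the paper}
We show that $P\omega_0$ is integral exactly when
\[E_D(P):=\epsilon_D/2-A_D-v_D(P)<1\qquad\text{for every discoid }D.\]
The left slope of this function is negative at $D$ if $P$ has at least $G(D)$ roots in $D$, and non-negative otherwise. By \eqref{eq:count}, the roots of $P_{\s,j}$ are placed so that the maximum occurs at $\s$. This rules out cancellation between different clusters. The main work lies in proving \eqref{eq:count} for $p=2$, where sizes are not additive.

Section \ref{sec:discoids} collects facts on discoids, and \S\ref{sec:clusters} proves Theorem \ref{thm:picture}. The integrality criterion is established in \S\ref{sec:orders}. Theorems \ref{thm:main} and \ref{thm:volume} are proved in \S\ref{sec:basis} and \S\ref{sec:volume}. The appendix treats tame superelliptic curves.

\subsection{Notation}
We write $n_S(P)$ for the number of roots of $P$ in $S$, counted with multiplicity. Slopes along a path are taken with respect to the radius, so smaller discoids lie to the right. A valuation of a function field of a curve over $K$ is \emph{geometric} if it extends $v$ and its residue field is transcendental over $k$. Models are proper and flat over $O_K$.

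\section{Discoids}\label{sec:discoids}
The results of this section belong to MacLane's theory \cite{Mac,FGMN,Rut}. We include short proofs in the form that we need.

\begin{lem}\label{lem:basic}
Two discoids are nested or disjoint. If $\alpha\in D$, then $D=D(\alpha,\rho_D)$. The function $v_D$ is a valuation, and for $P=c\prod_r(x-r)\in K[x]$,
\begin{equation}\label{eq:vD}
v_D(P)=v(c)+\sum_r\min\{\rho_D,\langle\alpha,r\rangle\}.
\end{equation}
In particular, $v_D(P)$ has left slope $n_D(P)$ at $D$, and right slope $n_U(P)$ into a residue class $U$.
\end{lem}
\begin{proof}
The pairing is symmetric, as it equals $v(\mathrm{Res}(\phi_\alpha,\phi_\beta))/(\deg\alpha\deg\beta)$. Let $\theta(t)$ be the average of $\min\{t,v(\alpha-\alpha')\}$ over the roots $\alpha'$ of $\phi_\alpha$. Then $\theta$ is an increasing bijection of $\Q$, and $\langle\alpha,\beta\rangle=\theta(\max_{\alpha'}v(\beta-\alpha'))$. So $D(\alpha,\theta(t))$ is the union of the conjugates of the disc $v(x-\alpha)\geq t$, and $v_D$ is the restriction of the Gauss valuation of this disc. Each conjugate disc contains equally many roots of $\phi_\alpha$. Hence $\theta(t)$ depends only on the union of the discs, and not on $\alpha$. Evaluating the Gauss valuation on $\phi_\beta$ gives $\rho_D\deg\beta$ if $\beta\in D$, and $\langle\alpha,\beta\rangle\deg\beta$ otherwise.
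\end{proof}

The valuations $v_D$ are exactly the geometric valuations of $K(x)$; see \cite[Theorem 4.56]{Rut} or \cite[\S2]{Mus2}, after rescaling $x$.

Let $\Gr_D$ be the graded ring of $K[x]$ for $v_D$, and let $\ini P\in\Gr_D$ be the initial form of $P\neq0$. We call its grading the \emph{value}. For an algebraic extension $L/K$, let $\Gr L$ be the graded ring of $(L,v)$. All non-zero homogeneous elements of $\Gr L$ are units.

\begin{lem}\label{lem:graded}
Let $\phi=\phi_\alpha$ be a centre of $D$, and put $d=d_D$ and $X=\ini\phi$.
\begin{enumerate}
\item If $\deg a_i<d$ for all $i$, then $v_D(\sum a_i\phi^i)=\min_i\{v(a_i(\alpha))+id\rho_D\}$.
\item $\Gr_D$ is the polynomial ring $(\Gr K(\alpha))[X]$, and $\deg_X\ini P=n_D(P)/d$. In particular, $d$ divides $n_D(P)$ and the degree of every element of $D$.
\item Up to units, the homogeneous primes of $\Gr_D$ are the elements $X_U=\ini\phi_U$, one for each residue class $U$. The multiplicity $\ord_U\ini P$ of $X_U$ in $\ini P$ is $n_U(P)/d_U$.
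\end{enumerate}
\end{lem}
\begin{proof}
Embed $\Gr_D$ in the graded ring of $\bar K[x]$ for the Gauss valuation used above. This is a polynomial ring over $\Gr\bar K$, in which the degree of $\ini P$ is the number of roots of $P$ in the disc. That number is proportional to $n_D(P)$. A non-zero polynomial $a$ of degree $<d$ has no root in $D$, so $\ini a$ is the constant $\ini a(\alpha)$. Since $X$ is not constant, (1) and (2) follow.

By Euclidean division, homogeneous ideals of $\Gr_D$ are principal, and homogeneous elements factor uniquely. Evaluation at $\beta\in U$ is a graded homomorphism $\Gr_D\to\Gr\bar K$. By \eqref{eq:vD}, it kills $\ini P$ exactly when $P$ has a root in $U$. A homogeneous element of $X$-degree $<d_U/d$ lifts to a polynomial of degree $<d_U$. So the kernel is generated by $X_U$, which is therefore prime. Every homogeneous non-unit lifts to a polynomial with a root in $D$, so there are no other primes. If $P$ is irreducible with roots in $U$, then $X_U$ is the only prime factor of $\ini P$, and (2) gives its exponent.
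\end{proof}

The discoids $D_i$ of Definition \ref{def:chain} exist because $\langle\alpha,\beta\rangle\in(\deg\alpha\deg\beta)^{-1}\Z$ whenever it is finite. The polynomial $\phi_i$ is a centre of every $D'$ with $D_i\subseteq D'\subsetneq D_{i-1}$, where $D_0=\bar K$. It is also a centre of the residue class of $D_{i-1}$ containing $D_i$, for $i\geq2$. Along a path, $A_D$ is continuous and piecewise affine, with left slope $d_D$.

\begin{lem}\label{lem:Phi}
\begin{enumerate}
\item The maximum of $v_D$ on monic polynomials of degree $j$ is $v_D(\Phi_{D,j})=\nu_D(j)$.
\item For $c_j\in K$ we have $v_D(\sum c_j\Phi_{D,j})=\min_j\{v(c_j)+\nu_D(j)\}$.
\item For $\alpha\in\bar K$ and $\rho$ large, $\phi_\alpha$ is a centre of $D(\alpha,\rho)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $P$ be monic of degree $j$, and let $D'\supseteq D$ vary. Then $v_{D'}(P)=j\rho_{D'}$ for $\rho_{D'}\ll0$. The left slope $n_{D'}(P)$ is a multiple of $d_{D'}$, so it is at most $d_{D'}\fl{j/d_{D'}}$. The polynomial $\Phi_{D,j}$ attains this bound at every $D'$. Its value follows from $v_D(\phi_i)=d_i\rho_i$.

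(2) By (1), the value of the sum is at most that of its term of highest degree. Conclude by induction on the degree.

(3) For $d<\deg\alpha$, the values at $\alpha$ of the monic polynomials of degree $d$ form an affine subspace of $K(\alpha)$. It is closed and avoids $0$, so $v$ is bounded above on it.
\end{proof}

\section{Adjoint clusters}\label{sec:clusters}
The formula for $\epsilon_q(D)$ makes sense for all $q\in K(x)$. The Newton polygon of $Z^2+h_qZ-f_q$ shows that
\begin{equation}\label{eq:dist}
\epsilon_q(D)/2=\min_{w\mid v_D}w(y-q),
\end{equation}
where $w$ runs through the extensions of $v_D$ to $K(C)$. For $q\in K[x]$, define the \emph{reduced equation}
\[H_q(Z)=Z^2+\bar h_qZ-\bar f_q\in\Gr_D[Z],\]
where the bars denote the classes of value $\epsilon_q(D)/2$ and $\epsilon_q(D)$ respectively. They are not both zero. A \emph{translate} of $H_q$ is a polynomial $H_q(Z+c)$ with $c\in\Gr_D$ homogeneous of value $\epsilon_q(D)/2$, possibly zero. We call $H_q$ a \emph{square} if $Z^2$ is one of its translates, and we call $q$ \emph{optimal at $D$} if $\epsilon_q(D)=\epsilon_D$.

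\begin{lem}\label{lem:optimal}
The maximum $\epsilon_D$ exists, and is also the maximum of $\epsilon_q(D)$ over $q\in K(x)$. A polynomial $q$ is optimal at $D$ if and only if $H_q$ is not a square. The reduced equations of the optimal polynomials are the translates of any one of them.
\end{lem}
\begin{proof}
The numbers $\epsilon_q(D)$ lie in a discrete group and are at most $v_D(h^2+4f)<\infty$. If $H_q=(Z-c)^2$, then adding a lift of $c$ to $q$ increases $\epsilon_q(D)$. Conversely, suppose that $\epsilon_{q+q'}(D)>\epsilon_q(D)$ with $q'\in K(x)$. Then $v_D(q')=\epsilon_q(D)/2$ by \eqref{eq:dist}, and $H_q=(Z-\ini q')^2$ over the graded ring of $K(x)$. Since $(\ini q')^2\in\Gr_D$, unique factorisation gives $\ini q'\in\Gr_D$. This proves the first two assertions. For the last, two optimal polynomials differ by a polynomial of value at least $\epsilon_D/2$, again by \eqref{eq:dist}, and adding such a polynomial preserves optimality.
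\end{proof}

Put
\[\deg H_q=\max\{2\deg_X\bar h_q,\deg_X\bar f_q\},\qquad \ord_UH_q=\min\{2\ord_U\bar h_q,\ord_U\bar f_q\}.\]
By Lemmas \ref{lem:basic} and \ref{lem:graded}, the function $\epsilon_q$ has left slope $d_D\deg H_q$ at $D$, and right slope $d_U\ord_UH_q$ into $U$. In this section we define the sizes by
\begin{equation}\label{eq:sizes}
|D|=d_D\min_q\deg H_q,\qquad |U|=d_U\sup_q\ord_UH_q,
\end{equation}
where $q$ runs through the polynomials optimal at $D$. Proposition \ref{prop:PL} will show that this agrees with Definition \ref{def:clusters}.

\begin{rem}\label{rem:odd}
Let $p\neq2$ and $h=0$. Then $Z^2-\ini f$ is not a square, and no translate has smaller degree or larger order. So $\epsilon_D=v_D(f)$, $|D|=n_D(f)$ and $|U|=n_U(f)$.
\end{rem}

For $p=2$, infinitely many residue classes may have positive size, and $|U|$ may exceed $|D|$. The rounding in the definition of $G$ removes both difficulties.

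\begin{lem}\label{lem:super}
All $|U|$ are finite, and $\sum_UG(U)\leq G(D)$. Hence $\gamma_D$ is a non-negative multiple of $d_D$.
\end{lem}
\begin{proof}
Let $H=Z^2+\bar hZ-\bar f$ be an optimal reduced equation of least degree $n=|D|/d_D$. Take finitely many residue classes $U$, translates $H(Z+c_U)$, and integers $r_U\geq0$ with $2r_U\leq\ord_UH(Z+c_U)$. Put $R=\prod X_U^{r_U}$ and $r=\deg_XR=\sum r_Ud_U/d_D$. It suffices to prove that $2r\leq n$.

By the Chinese remainder theorem, there is a homogeneous $c$ of value $\epsilon_D/2$ with $\deg_Xc<r$ and $c\equiv c_U\pmod{X_U^{r_U}}$ for all $U$. Then $\ord_UH(Z+c)\geq2r_U$ for all $U$, so
\[R\mid\bar h+2c\qquad\text{and}\qquad R^2\mid c^2+\bar hc-\bar f.\]
If $2r>n$, these two elements have degrees less than $r$ and $2r$ respectively, so both vanish. Then $H$ is a square, contrary to Lemma \ref{lem:optimal}.
\end{proof}

\begin{lem}\label{lem:propagate}
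Let $S$ be $D$ or one of its residue classes, let $\phi=\phi_\alpha$ be a centre of $S$, and let $q$ attain $|S|$ in \eqref{eq:sizes}. Let $J\subset\Q$ be an interval whose right end is $\rho_D$ if $S=D$, and whose left end is $\rho_D$ otherwise. Suppose that $\epsilon_q(D(\alpha,\rho))$ is affine on $J$, and that $\phi$ is a centre of $D(\alpha,\rho)$ in the interior of $J$. Then $q$ is optimal at $D(\alpha,\rho)$ for all $\rho\in J$.
\end{lem}
\begin{proof}
Put $n=|S|/d_S$ and expand $h_q$ and $f_q$ in powers of $\phi$. By Lemma \ref{lem:graded}(1) and affineness, throughout the interior of $J$ the reduced equation is
\[Z^2+bX^{n/2}Z-aX^n,\]
with $a,b\in\Gr K(\alpha)$ independent of $\rho$, and $b=0$ if $n$ is odd. Suppose that $q$ is not optimal at some interior point. Then $n$ is even and this polynomial is $(Z-cX^{n/2})^2$, with $c\in\Gr K(\alpha)$. Lift $c$ to $\tilde c\in K[x]$ of degree $<d_S$, and put $q'=q+\tilde c\,\phi^{n/2}$. Then $\epsilon_{q'}>\epsilon_q$ on the whole interior of $J$. By continuity $q'$ is optimal at $D$. It has smaller left slope than $q$ if $S=D$, and larger right slope otherwise. This contradicts the choice of $q$.

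Thus $q$ is optimal in the interior of $J$. Sufficiently short intervals $J$ always satisfy the hypotheses, and two paths entering the same residue class agree initially. So $\epsilon$ is continuous at every discoid of every path. This gives optimality at the other end of $J$.
\end{proof}

Let $U$ be a residue class of $D$, and take $\alpha$ and $q$ as in the lemma for $S=U$. Let $\rho^+>\rho_D$ be the first radius at which the slope of $\epsilon_q(D(\alpha,\rho))$ changes, or $\infty$ if there is none. When $\rho^+$ is finite, we call $D(\alpha,\rho^+)$ a \emph{successor of $D$ in $U$}. It is read off from the Newton polygons of the $\phi$-expansions of $h_q$ and $f_q$.

By the lemma, $\epsilon$ has slope $|U|$ between $\rho_D$ and $\rho^+$. The lemma also identifies the sizes \eqref{eq:sizes} with the one-sided slopes of $\epsilon$. Therefore
\begin{equation}\label{eq:edge}
G(D(\alpha,\rho))=G(U)\qquad\text{for }\rho_D<\rho\leq\rho^+.
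\end{equation}
At a finite $\rho^+$, the term of slope $nd_U=|U|$ has the same value as a term of slope $id_U$ with $0\leq i<n$. So $(n-i)d_U\rho^+\in v(K(\alpha)^\times)$, and
\begin{equation}\label{eq:denominator}
n!\,d_U^2\,\rho^+\in\Z,\qquad n\leq 2G(U)+1.
\end{equation}

\begin{prop}\label{prop:PL}
On every bounded segment of a path, $\epsilon_D$ is continuous and piecewise affine with finitely many pieces. Its one-sided slopes are the sizes \eqref{eq:sizes}. If a discoid $D'$ lies in the residue class $U$ of $D$, then $G(D')\leq G(U)\leq G(D)$.
\end{prop}
\begin{proof}
Cut the segment at the discoids $D_i$ of Definition \ref{def:chain}. We may then assume that one polynomial $\phi_\alpha$ is a centre of all residue classes that the segment enters. Starting from its largest discoid, take repeated successors on the path to $\alpha$. By Lemma \ref{lem:super} and \eqref{eq:edge}, $G$ does not increase. By \eqref{eq:denominator}, the radii have bounded denominators. So finitely many steps cover the segment.
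\end{proof}

\begin{lem}\label{lem:ends}
Let $\alpha\in\bar K$. For $\rho$ large, $|D(\alpha,\rho)|$ equals $\deg\alpha$ if $Z^2+h(\alpha)Z-f(\alpha)$ is a square in $K(\alpha)[Z]$, and equals $0$ otherwise. In both cases $G(D(\alpha,\rho))=0$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:Phi}(3), we may assume that $\phi=\phi_\alpha$ is a centre. In the first case, choose $q$ such that $\phi$ divides $h_q$ and $f_q$. Then $\phi^2\nmid f_q$. Otherwise $(y-q)/\phi$ would be integral over $K[x]$, whereas $K[x]\oplus K[x]y$ is integrally closed. For large $\rho$ we therefore have $H_q=Z^2-aX$ with $a$ a unit. This is not a square, so $\epsilon=\epsilon_q$ has slope $\deg\alpha$.

In the second case let $y_\pm\in\bar K$ be the roots of the quadratic. Then
\[\epsilon_q(D(\alpha,\rho))\leq2\min_\pm v(y_\pm-q(\alpha)).\]
As $K(\alpha)$ is complete, the right side is bounded above independently of $q$. So $\epsilon$ is bounded above on the path. Its slopes are non-negative integers, and for large $\rho$ its breaks have bounded denominators by \eqref{eq:denominator}. Hence its slope is eventually $0$.
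\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:picture}]
Fix a discoid $D$ and build a tree with root $D$ as follows. A vertex has one child for each of its residue classes $U$ with $G(U)>0$, namely a successor in $U$. This successor exists by \eqref{eq:edge} and Lemma \ref{lem:ends}. Each vertex has finitely many children by Lemma \ref{lem:super}.

Suppose that there is an infinite branch $D^{(0)}\supsetneq D^{(1)}\supsetneq\cdots$, with radii $\rho^{(i)}$ and centres $\phi^{(i)}$. On it $0<G\leq G(D)$. So the degrees are at most $G(D)$, and we may assume that they all equal $d$. By \eqref{eq:denominator}, $\rho^{(i)}\to\infty$. For $l\geq i$, both $\phi^{(l)}$ and $\phi^{(i)}$ are centres of $D^{(i)}$, whence
\[v_{D^{(i)}}(\phi^{(l)}-\phi^{(i)})\geq d\rho^{(i)}.\]
On polynomials of degree $<d$, the valuation $v_{D^{(i)}}$ does not depend on $i$. So the $\phi^{(i)}$ converge to a monic polynomial $\phi$ of degree $d$ with $v_{D^{(i)}}(\phi)\geq d\rho^{(i)}$ for all $i$. By \eqref{eq:vD}, the roots of $\phi$ lie in every $D^{(i)}$. This contradicts Lemma \ref{lem:ends}. The tree is therefore finite.

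At a discoid strictly between a vertex and its child, the residue class containing the child has the same $G$ as the discoid itself. By Lemma \ref{lem:super}, the weight is zero there and all other residue classes have $G=0$. By Proposition \ref{prop:PL}, a residue class with $G=0$ contains no adjoint cluster. So all adjoint clusters contained in $D$ are vertices. Summing the definition of the weight over the vertices and using \eqref{eq:edge} gives \eqref{eq:count}.

Finally, use the chart of $C$ with coordinates $1/x$ and $y/x^{g+1}$. The valuation of $D(0,\rho)$ becomes that of the disc of radius $-\rho$ about $0$. By \eqref{eq:dist} and Lemma \ref{lem:optimal}, the function $\epsilon$ becomes $\epsilon-(2g+2)\rho$. Lemma \ref{lem:ends} now shows that, for $\rho\ll0$, the size of $D(0,\rho)$ is $2g+1$ in the odd case and $2g+2$ in the even case. Every discoid lies in such a disc, so \eqref{eq:count} gives the finiteness of $\Sigma$ and the total weight.
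\end{proof}

\begin{rem}
The proof constructs $\Sigma$. Start from a disc $D(0,\rho)$ on which $G$ equals the total weight, and take successors until every remaining residue class has $G=0$. Optimal equations are found by removing squares, as in Lemma \ref{lem:optimal}.
\end{rem}

\section{Orders of differentials}\label{sec:orders}
Let $F$ be the function field of a smooth projective curve over $K$, and let $w$ be a geometric valuation of $F$. Starting from any regular model, finitely many blow-ups of closed points make $w$ the valuation of a component of the special fibre \cite[Theorem 8.3.26]{Liu}. Let $m_w$ be the multiplicity of this component, so that $w(F^\times)=m_w^{-1}\Z$. For a non-zero differential $\eta$ of $F/K$, let $\ord_w\eta$ be its order along the component, as a rational section of the relative dualising sheaf. Put
\[w(\eta)=\frac{\ord_w\eta+1}{m_w}-1.\]
This does not depend on the model, and $w(a\eta)=w(a)+w(\eta)$ for $a\in F^\times$.

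\begin{lem}\label{lem:criterion}
Let $B$ be a reduced effective divisor on $C$, possibly zero. Let $\cC$ be a regular model in which its closure $\bar B$ is regular. A non-zero $\eta\in H^0(C,\Omega^1_{C/K}(B))$ lies in $H^0(\cC,\omega_{\cC/O_K}(\bar B))$ if and only if $w(\eta)>-1$ for every geometric valuation $w$ of $K(C)$.
\end{lem}
\begin{proof}
The inequality means that $\ord_w\eta\geq0$, so it is sufficient. Blowing up a closed point adds the exceptional divisor once to the canonical divisor, while $\bar B$ has multiplicity at most $1$ at that point. So a section of $\omega_{\cC/O_K}(\bar B)$ remains a section on the blow-up, where the closure of $B$ is still regular. Repeating this reaches any given $w$.
\end{proof}

The next lemma handles wild ramification and inseparable residue extensions together.

\begin{lem}\label{lem:trace}
Let $F=F'(z)$ be a separable extension of degree $n$ of such function fields, and let $M$ be the minimal polynomial of $z$. Let $w'$ be a geometric valuation and $\eta$ a non-zero differential of $F'$. Then
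\[\min_{w\mid w'}w\Big(\frac{\eta}{M'(z)}\Big)=w'(\eta)-\max_Q\,\min_{w\mid w'}w(Q(z)),\]
where $Q$ runs through the monic polynomials of degree $n-1$ over $F'$.
\end{lem}
\begin{proof}
Let $r_w=m_w/m_{w'}$ be the ramification index and $\mathfrak d_w$ the exponent of the different. Put $\delta_w=(\mathfrak d_w-r_w+1)/m_w$. Duality for finite morphisms \cite[\S6.4]{Liu} gives $\ord_w\eta=r_w\ord_{w'}\eta+\mathfrak d_w$, that is,
\begin{equation}\label{eq:RH}
w(\eta)=w'(\eta)+\delta_w.
\end{equation}
In the completions, the trace maps $\mathfrak m_w^a$ onto $\mathfrak m_{w'}^{\fl{(a+\mathfrak d_w)/r_w}}$ \cite[III, \S3, Proposition 7]{Ser}. So $w'(\Tr b)\geq w(b)+\delta_w$ for $b\in F_w^\times$. Equality holds for some $b$ of order $a$ whenever $a+\mathfrak d_w\equiv-1\pmod{r_w}$. Since $F$ is dense in $\prod_wF_w$, it follows that for $u\in F^\times$
\[\min_w\{w(u)+\delta_w\}=\min_{b\in F^\times}\Big\{w'(\Tr_{F/F'}(ub))-\min_ww(b)\Big\}.\]
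Take $u=1/M'(z)$ and write $b=Q(z)$ with $\deg Q<n$. By Euler's formula, $\Tr(ub)$ is the coefficient of degree $n-1$ of $Q$. We may scale $Q$ to make this coefficient $1$, and \eqref{eq:RH} gives the result.
\end{proof}

\begin{prop}\label{prop:order}
Let $D$ be a discoid.
\begin{enumerate}
\item On $K(x)$ we have $v_D(dx)=A_D$.
\item For every extension $w$ of $v_D$ to $K(C)$ and every non-zero $P\in K[x]$,
\[w(P\omega_0)=v_D(P)+A_D-\epsilon_D/2=-E_D(P).\]
\end{enumerate}
\end{prop}
\begin{proof}
(1) Write $\rho=\rho_D$, $d=d_D$ and $\phi=\phi_D$. Choose a multiple $n\geq2$ of $d$ with $n\rho\in\Z$. Choose $b\in K$ with $v_D(bx)>n\rho$ such that $T=\phi^{n/d}+bx$ has non-zero derivative. Then $\ini T=X^{n/d}$, so all roots of $T$ lie in the residue class $U$ containing those of $\phi$. Put $u=T/\pi^{n\rho}$, and let $w'$ be the Gauss valuation of $K(u)$. Then $w'(du)=0$.

We claim that $v_D$ is the only extension $v_{D'}$ of $w'$ to $K(x)$. If $D'\not\subseteq D$ then $v_{D'}(u)<0$, and if $D'\subseteq U$ then $v_{D'}(u)>0$. If $D'$ lies in another residue class, then $T$ has no root in $D'$, so the reduction of $u$ is algebraic over $k$ by Lemma \ref{lem:graded}(2). This leaves only $D'=D$.

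Since $dx=\pi^{n\rho}du/T'(x)$, Lemma \ref{lem:trace} gives $v_D(dx)=n\rho-\max_Qv_D(Q(x))$, with $Q$ monic of degree $n-1$ over $K(u)$. Clearing denominators, write
\[Q(x)=\frac{\sum_iQ_i(x)T^i}{\sum_ia_iT^i},\]
where $Q_i\in K[x]$ has degree $<n$ and $a_i$ is its coefficient of $x^{n-1}$. In each sum, the initial forms of the non-zero terms have distinct $X$-degrees. So the value of each sum is the least value of a term. Lemma \ref{lem:Phi}(1) gives $v_D(Q_i)\leq v(a_i)+\nu_D(n-1)$, and hence $v_D(Q(x))\leq\nu_D(n-1)$. Equality holds for $Q=\Phi_{D,n-1}$. Thus
\[v_D(dx)=n\rho-\nu_D(n-1)=d\rho-\sum_{i<l}(d_{i+1}-d_i)\rho_i=A_D.\]

(2) Apply Lemma \ref{lem:trace} with $z=y$ and $\eta=P\,dx$. By \eqref{eq:dist} and Lemma \ref{lem:optimal}, the maximum is $\epsilon_D/2$. The hyperelliptic involution permutes the extensions $w$ transitively and sends $P\omega_0$ to $-P\omega_0$, so all $w$ give the same value.
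\end{proof}

\section{Integral differentials}\label{sec:basis}
Let $N=\sum_{\s\in\Sigma}\gamma_\s$. The proof of the next proposition uses only two properties of $\epsilon$: it is continuous and piecewise affine along paths, and its left slopes satisfy \eqref{eq:count} with weights $\gamma_\s\in d_\s\Z_{>0}$.

\begin{prop}\label{prop:orthogonal}
The polynomials $P_i$, $i\in I$, form a $K$-basis of the polynomials of degree $<N$. For $c_i\in K$, not all zero,
\[\max_D E_D\Big(\sum_{i\in I}c_iP_i\Big)=\max_{i\in I}\{e_i-v(c_i)\},\]
where $D$ runs through all discoids.
\end{prop}
\begin{proof}
Put $\psi_\t=\phi_\t^{\gamma_\t/d_\t}$ and $\Psi_\s=\prod_{\t\not\supseteq\s}\psi_\t$. The polynomial $\psi_\t$ has $\gamma_\t$ roots, all in $\t$. Let $P=R\Psi_\s$ with $R\neq0$ of degree $<\gamma_\s$. We first show that
\begin{equation}\label{eq:peak}
E_D(P)\leq E_\s(P)\quad\text{for all }D,\qquad\text{with strict inequality if }D\not\supseteq\s.
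\end{equation}
The left slope of $E_D(P)$ at $D$ is $|D|/2-d_D-n_D(P)$, and $G(D)\leq|D|/2<G(D)+d_D$.

Suppose that $D\not\supseteq\s$. Then $\psi_\t$ occurs in $\Psi_\s$ for every $\t\subseteq D$. By \eqref{eq:count}, $n_D(P)\geq G(D)$, so the slope is negative.

Suppose that $D\supseteq\s$. Then every $\t\not\supseteq\s$ is contained in $D$ or disjoint from it. So
\[n_D(P)\leq\deg R+G(D)-\gamma_\s<G(D).\]
Both $n_D(P)$ and $G(D)$ are multiples of $d_D$. Hence $n_D(P)\leq G(D)-d_D$, and the slope is non-negative. Moving from $\s$ up to $\s\wedge D$ and then down to $D$ proves \eqref{eq:peak}.

Now write $\sum c_iP_i=\sum_\s R_\s\Psi_\s$ with $R_\s=\sum_jc_{\s,j}\Phi_{\s,j}$. For $\t\not\supseteq\s$, formula \eqref{eq:vD} gives $v_\s(\psi_\t)=\gamma_\t\rho_{\s\wedge\t}$. With Lemma \ref{lem:Phi}(2) we obtain
\[E_\s(R_\s\Psi_\s)=\max_j\{e_{\s,j}-v(c_{\s,j})\},\]
where $E_D(0)=-\infty$. Let $e$ be the largest of these numbers. By \eqref{eq:peak} and the ultrametric inequality, $E_D(\sum c_iP_i)\leq e$ for all $D$.

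Among the clusters attaining $e$, choose $\s$ minimal for inclusion. Any other $\t\in\Sigma$ either does not attain $e$ or is not contained in $\s$. In both cases $E_\s(R_\t\Psi_\t)<e$, by \eqref{eq:peak}. Therefore $E_\s(\sum c_iP_i)=e$. In particular the $P_i$ are linearly independent. There are $N$ of them, and all have degree $<N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Lambda$ be the set of $P\in K[x]$ of degree $<N$ such that $E_D(P)<1$ for all $D$. Every geometric valuation of $K(C)$ extends some $v_D$. So, by Lemma \ref{lem:criterion} and Proposition \ref{prop:order},
\[H^0(\cC,\omega_{\cC/O_K})=\{P\omega_0\mid P\in\Lambda,\ \deg P<g\}.\]
The inequality $e_i-v(c_i)<1$ is equivalent to $v(c_i)\geq\fl{e_i}$. By Proposition \ref{prop:orthogonal}, the polynomials $\pi^{\fl{e_i}}P_i$ form an $O_K$-basis of $\Lambda$. In the odd case $N=g$, and we are done.

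In the even case $N=g+1$. The monic polynomial $P_{\s,j}$ has degree $j+\sum_{\t\not\supseteq\s}\gamma_\t$, which equals $g$ exactly for the top pairs. For a top pair $i\neq*$ we have $\fl{e_i}\geq\fl{e_*}$, so replacing $P_i$ by $P_i-P_*$ gives another basis of $\Lambda$. Its only element of degree $g$ is $\pi^{\fl{e_*}}P_*$. The other elements therefore form a basis of $\{P\in\Lambda\mid\deg P<g\}$.
\end{proof}

\section{Volume forms}\label{sec:volume}
We need a vanishing lemma, which follows from Ramanujam's connectedness argument.

\begin{lem}\label{lem:vanishing}
If $\bar B$ is a non-zero effective horizontal divisor on a regular model $\cC$, then $H^1(\cC,\cO(-\bar B))$ is torsion-free.
\end{lem}
\begin{proof}
It suffices to show that $\cO(-\bar B)$ has no non-zero section on the special fibre. Write this fibre as $m\Gamma$, where $m$ is the greatest common divisor of its multiplicities. Filtering by multiples of $\Gamma$, it suffices to show that $L=\cO(-\bar B-j\Gamma)$ has no non-zero section on $\Gamma$, for any $j$.

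Suppose that it has one. Let $\Gamma_1<\Gamma$ be the largest effective divisor on which the section vanishes, and put $\Gamma_2=\Gamma-\Gamma_1$. We obtain a non-zero section of $L(-\Gamma_1)$ on every component of $\Gamma_2$, so $L\cdot\Gamma_2\geq\Gamma_1\cdot\Gamma_2=-\Gamma_1^2$. If $\Gamma_1=0$, this contradicts $L\cdot\Gamma<0$. Otherwise $\Gamma_1$ is not a rational multiple of $\Gamma$, so $\Gamma_1^2<0$ by \cite[Theorem 9.1.23]{Liu}. This contradicts $L\cdot\Gamma_2\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
(1) We claim that the determinant of $(P_i)_{i\in I}$ with respect to $1,x,\dots,x^{N-1}$ is $\pm\prod\mathrm{Res}(\psi_\s,\psi_\t)$, the product being over the unordered pairs of disjoint clusters. This statement concerns only the partially ordered set $\Sigma$ and the monic polynomials attached to it, and we prove it by induction on the number of clusters.

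If $\Sigma$ has a single maximal element $\s$, the $P_{\s,j}$ are monic of the $\gamma_\s$ highest degrees. The remaining polynomials are those attached to $\Sigma\setminus\{\s\}$. If $\Sigma$ has several maximal elements, partition it into the sets $\Sigma_1,\dots,\Sigma_r$ of clusters contained in each, and put $W_a=\prod_{\t\in\Sigma_a}\psi_\t$. Then the $P_i$ are the images of the polynomials attached to the $\Sigma_a$ under the map
\[(R_a)_a\longmapsto\sum_aR_a\prod_{b\neq a}W_b,\qquad\deg R_a<\deg W_a.\]
By Sylvester's formula, applied repeatedly, this map has determinant $\pm\prod_{a<b}\mathrm{Res}(W_a,W_b)$. The claim follows.

For disjoint $\s$ and $\t$ we have $v(\mathrm{Res}(\psi_\s,\psi_\t))=\gamma_\s\gamma_\t\rho_{\s\wedge\t}$. So the determinant of a basis of $\Lambda$ has valuation $V$. In the even case, omitting $\pi^{\fl{e_*}}P_*$ subtracts $\fl{e_*}$.

(2) Let $B$ be the reduced fibre of $C$ above $x=\infty$. Blowing up closed points does not change $H^1(\cC,\cO_\cC)$, so we may assume that $\bar B$ is regular. Then $\bar B=\mathrm{Spec}\,O_B$, where $O_B$ is the integral closure of $O_K$ in the coordinate ring of $B$. There is an exact sequence
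\[0\to O_B/O_K\to H^1(\cC,\cO(-\bar B))\to H^1(\cC,\cO_\cC)\to0,\]
whose middle term is free by Lemma \ref{lem:vanishing}. In the odd case $O_B=O_K$, and there is no torsion.

In the even case $O_B/O_K$ is free of rank $1$. The dual of the middle term is $H^0(\cC,\omega_{\cC/O_K}(\bar B))$, which equals $\Lambda\omega_0$ by Lemma \ref{lem:criterion} and Proposition \ref{prop:order}. So the torsion is $O_K/\mathfrak a$, where $\mathfrak a$ is the image of the residue pairing between $O_B$ and $\Lambda\omega_0$.

The coordinate ring of $B$ is $K[z]/(H_\infty(z))$, with $z=y/x^{g+1}$. Let $a$ be the coefficient of $x^g$ in $P\in\Lambda$. Taking the trace to $K(x)$ gives
\[\mathrm{res}_B\big((b_0+b_1z)P\omega_0\big)=\mathrm{res}_\infty\big(b_1P\,dx/x^{g+1}\big)=-ab_1.\]
Here $a$ runs through $\pi^{\fl{e_*}}O_K$. By the definition of $\epsilon_\infty$, the coefficient $b_1$ runs through $\pi^{-\fl{\epsilon_\infty/2}}O_K$ as $b_0+b_1z$ runs through $O_B$. This determines $\mathfrak a$.

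(3) Let $\mathcal J$ be the N\'eron model. Liu, Lorenzini and Raynaud \cite[Theorem 3.1]{LLR} prove that the kernel and cokernel of the canonical map $H^1(\cC,\cO_\cC)\to\mathrm{Lie}(\mathcal J)$ have the same length. This map is an isomorphism over $K$, so its kernel is the torsion submodule. Dualising, $v(\omega^{\mathrm N}/\omega^\circ)$ is the length found in (2). Now apply (1).
\end{proof}

\appendix
\section{Tame superelliptic curves}
Let $Y/K$ be the smooth projective curve $y^n=f(x)$, with $f$ separable and non-constant and $p\nmid n$. For $1\leq a<n$ put $\epsilon_D=\frac{2a}{n}v_D(f)$, so that $|S|=\frac{2a}nn_S(f)$. From these data define adjoint clusters, pairs $i\in I_a$, polynomials $P_{a,i}$ and exponents $e_{a,i}$ as in the introduction.

\begin{thm}
The differentials $\pi^{\fl{e_{a,i}}}P_{a,i}\,dx/y^a$, for $1\leq a<n$ and $i\in I_a$, form a basis of integral differentials of $Y$, once the top pairs have been modified as in the even case of Theorem \ref{thm:main} for each $a$ with $n\mid a\deg f$.
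\end{thm}
\begin{proof}
The space $H^0(Y,\Omega^1_{Y/K})$ is the direct sum over $a$ of the spaces of forms $P\,dx/y^a$ with $\deg P<\frac an\deg f-1$. These are the eigenspaces for the $n$-th roots of unity. The lattice of integral differentials commutes with unramified base change and $n$ is a unit, so the lattice decomposes in the same way. Every geometric valuation $w$ of $K(Y)$ is tamely ramified over its restriction $v_D$. So $\delta_w=0$ in \eqref{eq:RH}, and $w(P\,dx/y^a)=-E_D(P)$.

It remains to check \eqref{eq:count}. Sizes are now additive over residue classes and $d_D\mid d_U$, so each $\gamma_D$ is a non-negative multiple of $d_D$. If $G(D)>0$ then $n_D(f)>d_D$. So $D$ lies on the path to a root of $f$, and its radius is bounded above by Lemma \ref{lem:Phi}(3). On these finitely many paths, $n_D(f)$ and $d_D$ change finitely often. Summing the weights gives \eqref{eq:count}, with total weight $\fl{\frac an\deg f}$. Lemma \ref{lem:criterion}, Proposition \ref{prop:orthogonal} and the proof of Theorem \ref{thm:main} now apply unchanged.
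\end{proof}

\end{document}
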